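\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{gaugethm}{Gauge Fixing Theorem}
\newtheorem*{semithm}{Semi-infinite-dimensionality Theorem}
\newtheorem*{gluingthm}{Gluing Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\mathbf x}
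\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spin}{Spin}

\title{Gauge-theoretic moduli spaces at critical regularity:\\
arbitrary boundaries, cuts and structure groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact oriented $4$-manifold $X$ and a compact Lie group $G$, we study
$L^2_1$ solutions of a class of equations which contains the Seiberg-Witten and
the anti-self-duality equations. If $\partial X$ is nonempty, of any topology,
we show that the framed moduli space is a Hilbert manifold, that restriction to
$\partial X$ is semi-infinite, and that restriction to a proper union of
boundary components has dense differential. Cutting $X$ along any closed
oriented hypersurface identifies its moduli space with a fiber product. The
identification commutes with restriction, and the fiber product is transverse
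exactly at the regular solutions. This extends theorems of Suwara on the
Seiberg-Witten equations and rational homology spheres.

The main tools are a presentation of the critical gauge quotient by a smooth
proper action of a Hilbert Lie group, and an elementary unique continuation
principle at the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

Atiyah \cite{At} proposed to regard the boundary values of solutions to a
gauge-theoretic equation on a $4$-manifold as a semi-infinite-dimensional cycle,
so that gluing manifolds corresponds to intersecting cycles. Lipyanskiy
\cite{Lip08,Lip14} and Suwara \cite{Suw20} developed this into an approach to
Floer theory. There the Sobolev class is dictated by the energy: solutions are
of class $L^2_1$ and their boundary values are of class $L^2_{1/2}$. These
exponents are critical. Gauge transformations need not be continuous, and the
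construction of moduli spaces used in higher regularity, as in \cite{KM}, breaks
down.

Suwara \cite{Suw} overcame this for the Seiberg-Witten equations on manifolds
with $b_1(\partial X)=0$. He used a global linear gauge slice, which generalizes
the double Coulomb slice of Lipyanskiy and Khandhawit \cite{Kha}, to prove a
semi-infinite-dimensionality theorem and a gluing theorem. The latter concerns a
separating rational homology sphere, requires compatible choices of auxiliary
splittings, assumes regularity if $X$ is closed, and respects the restriction
maps up to homotopy. The case $b_1>0$ and the Yang-Mills case are left open in
\cite{Suw}, and the equivalence of transversality with regularity is stated
there without proof. We remove these restrictions and prove that equivalence.

\paragraph{Results.}
Fix a compact Lie group $G$, a central element $\epsilon$ with $\epsilon^2=1$,
and a unitary representation $\mathbb V$ of $G$, possibly zero, on which
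$\epsilon=-1$. A \emph{structure} $\fs$ on an oriented Riemannian $n$-manifold
is a smooth lift of its frame bundle to
$(\Spin(n)\times G)/\langle(-1,\epsilon)\rangle$. A \emph{configuration} is a
pair $(A,\Phi)$, where $A$ is a connection on the associated
$G/\langle\epsilon\rangle$-bundle and $\Phi$ is a spinor twisted by $\mathbb V$,
of positive chirality if $n=4$. On a compact oriented Riemannian $4$-manifold $X$
we consider the equations
\begin{equation}\label{eq:main}
\cF(A,\Phi)=\bigl(F_A^+-\mu(\Phi)-\omega,\ D_A^+\Phi\bigr)=0.
\end{equation}
Here $\mu:\mathbb S^+\otimes\mathbb V\to\Lambda^+\otimes\fg$ is any equivariant
real quadratic map, and $\omega$ is a smooth self-dual form with values in the
$G$-invariant part of $\fg$. The Seiberg-Witten equations arise for $G=U(1)$,
$\epsilon=-1$, $\mathbb V=\mathbb C$, and the anti-self-duality equations for
$\epsilon=1$, $\mathbb V=0$, $\omega=0$. The $U(N)$ monopole equations are also
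included. Nothing is assumed about the metric near $\partial X$.

Let $M$ be either $X$ or a closed oriented Riemannian $3$-manifold $Y$, and put
$s=\frac12\dim M-1$. Let $\cC$ be the space of $L^2_s$ configurations and $\cG$
the group of $L^2_{s+1}$ gauge transformations. In place of a slice we use a
\emph{relaxed Coulomb condition}, which asks that the divergence of $a=A-A_0$ be
half a derivative better than expected:
\begin{align*}
\cC^\sharp(Y)&=\{(A,\Phi)\in\cC(Y): d^*a\in L^2(Y)\},\\
\cC^\sharp(X)&=\{(A,\Phi)\in\cC(X): d^*a\in L^2_{1/2}(X),\
d^*\iota^*a\in L^2(\partial X)\}.
\end{align*}
Here $\iota$ is the inclusion of $\partial X$. These spaces do not depend on the
smooth reference connection $A_0$. Let $\cG^\sharp$ be the Hilbert Lie group of
$L^2_{s+3/2}$ gauge transformations.

\begin{gaugethm}
The group $\cG^\sharp$ acts smoothly and properly on $\cC^\sharp$. An element of
$\cG$ which carries some point of $\cC^\sharp$ into $\cC^\sharp$ lies in
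$\cG^\sharp$. The natural map $\cC^\sharp/\cG^\sharp\to\cC/\cG$ is a
homeomorphism.
\end{gaugethm}

Thus passing to $\cC^\sharp$ changes neither the orbit space, nor its topology,
nor the stabilizers. Since elements of $\cG^\sharp$ are continuous, we can now
use framings at a finite set $\bx$ of base points. We require $\bx$ to meet every
component of every manifold and hypersurface under discussion. Framed
configurations modulo gauge, taken over all structures, form a Hilbert manifold
$\tB(M)$ with an action of the compact group $G^{\bx}$, and
$\tB(M)/G^{\bx}=\bigsqcup_{[\fs]}\cC/\cG$. Let $\tM(X)\subset\tB(X)$ be the set
of solutions to \eqref{eq:main}. At a solution $c$, write $\cH^1_c$ for the
Zariski tangent space of $\tM(X)$ and $\cH^2_c$ for the cokernel of $D_c\cF$. We
call $c$ \emph{regular} if $\cH^2_c=0$. The maps $\Pi^\pm$ below come from a
polarization of $\tB(\partial X)$ (Definition~\ref{def:pol}).

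\begin{semithm}
Let $X$ be connected with $\partial X\ne\varnothing$.
\begin{enumerate}
\item Every solution is regular, $\tM(X)$ is a Hilbert submanifold of $\tB(X)$,
and the restriction map $R:\tM(X)\to\tB(\partial X)$ is smooth and
$G^{\bx}$-equivariant.
\item At every point, $\Pi^-DR$ is Fredholm and $\Pi^+DR$ is compact.
\item If $Y_0\neq\partial X$ is a union of components of $\partial X$, then the
differential of $R_{Y_0}:\tM(X)\to\tB(Y_0)$ has dense image at every point.
\end{enumerate}
\end{semithm}

Next, let $Z$ be a nonempty closed oriented hypersurface in the interior of $X$.
It may be disconnected or nonseparating, and $b_1(Z)$ is arbitrary. Cutting along
$Z$ gives a manifold $X'$ whose boundary consists of $\partial X$ and two copies
$Z_\pm$ of $Z$. Its base points are the preimages of those of $X$. Restriction to
$Z_\pm$ defines $R_\pm:\tM(X')\to\tB(Z)$.

\begin{gluingthm}
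Let $X$ be connected, with or without boundary.
\begin{enumerate}
\item Pulling back to $X'$ is a $G^{\bx}$-equivariant diffeomorphism
\[
\kappa:\tM(X)\longrightarrow\{m\in\tM(X'):R_+(m)=R_-(m)\},
\]
and $R_{\partial X}\circ\kappa=R_{\partial X}$.
\item For each solution $c$ on $X$ there is an exact sequence
\[
0\to\cH^1_c\to T_{\kappa[c]}\tM(X')
\xrightarrow{\ DR_+-DR_-\ }T_{[c|_Z]}\tB(Z)\to\cH^2_c\to0 .
\]
In particular, $(R_+,R_-)$ is transverse to the diagonal at $\kappa[c]$ if and
only if $c$ is regular.
\end{enumerate}
\end{gluingthm}

If $X=X_1\cup_ZX_2$, the target of $\kappa$ is
$\tM(X_1)\times_{\tB(Z)}\tM(X_2)$. For closed $X$ both sides may be singular. By
a diffeomorphism we mean a homeomorphism which, together with its inverse,
locally extends to a smooth map of the ambient Hilbert manifolds. On the regular
locus this is the usual notion.

Several ingredients have precedents. Transition functions between Coulomb gauges
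are known to be H\"older continuous in the critical dimension; see Shevchishin
\cite{She} and Sil \cite{Sil}, following work of Taubes and Rivi\`ere. Slices
whose size is measured in a critical norm were constructed on closed manifolds in
\cite{Fee,FM,MW}, and our Proposition~\ref{prop:local} is a result of this type,
proved by Uhlenbeck's continuity method \cite{Uhl}. Berchenko-Kogan \cite{BK}
obtained double Coulomb gauges for $L^2_1$ connections of small energy on a ball,
and treated connections whose normal component jumps across a hypersurface. The
duality arguments of Section~\ref{sec:properties} and the removal of the jump in
Section~\ref{sec:gluing} follow the plan of \cite{Lip08,Suw}.

\paragraph{Applications.}
A connected cobordism between nonempty $3$-manifolds defines a smooth
correspondence between their framed configuration spaces, and composition of
cobordisms goes to transverse fiber product. Because $\kappa$ is a pullback, these
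identifications are strictly associative, and they cover self-gluing as well. In
the Seiberg-Witten case the spaces are explicit: $\tM(X)$ is the set of solutions
in the full double Coulomb slice modulo a lattice. Example~\ref{ex:SW} explains
this and compares it with \cite{Suw}.

We do not address the compactness axioms for cycles in \cite{Lip14}, and we do not
construct a Floer homology. For nonabelian $G$ that would require a treatment of
bubbling.

\paragraph{Organization.}
Section~\ref{sec:analysis} contains two linear results on Dirac operators with
$L^2_1$ potentials. In Section~\ref{sec:gauge} we prove the Gauge Fixing Theorem
and construct the moduli spaces. The other two theorems are proved in
Sections~\ref{sec:properties} and~\ref{sec:gluing}. The Appendix lists the
standard results which we quote.

\paragraph{Notations.}
$L^p_k$ denotes the Sobolev space $W^{k,p}$, and $\mathring X$ the interior of
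$X$. The operators $\nabla$, $d$, $d^*$ and $\Delta=d^*\nabla$ are coupled to the
reference connection $A_0$. For $A=A_0+a$ we write $d_a\xi=\nabla\xi+[a,\xi]$.

\section{Analytical preparation}\label{sec:analysis}

In this section $P$ is an operator \emph{of Dirac type} on $X$: a first-order
operator with smooth coefficients, between Euclidean bundles of equal rank, whose
symbol at each unit covector is an isometry. A \emph{potential} is a map $V$ of
class $L^2_1$ between the same bundles.

\subsection{A regularity formula}

The regularity statement for $t=1$ below is contained in the Regularity Theorem of
\cite{Suw}. We will also need the formula and its dependence on $V$.

\begin{lemma}[regularity formula]\label{lem:formula}
Let $\chi\in C_c^\infty(\mathring X)$. For $V$ in an $L^2_1$-neighborhood of any
given potential there are linear operators $Q_V$, $N_V$ such that
\[
\chi v=Q_V(P+V)v+N_Vv\qquad\text{for all }v\in L^2(X).
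\]
For $t\in\{1,\frac32\}$ they are bounded as maps $L^2_{t-1}(X)\to L^2_t(X)$ and
depend smoothly on $V$. In particular, if $v$ and $(P+V)v$ are in $L^2_{t-1}$,
then $\chi v\in L^2_t$.
\end{lemma}

\begin{proof}
Take a properly supported parametrix $Q$ on $\mathring X$, so that $QP=1-S_0$ with
$S_0$ smoothing. Take $\chi_1\in C_c^\infty(\mathring X)$ with $\chi_1\chi=\chi$.
For a smooth potential $V_1$ put $I_V=1+Q\chi_1(V-V_1)$. Applying $Q$ to
$P(\chi v)$ gives
\[
I_V(\chi v)=Q\chi(P+V)v+S_0\chi v+Q\bigl([P,\chi]v-V_1\chi v\bigr).
\]
By Theorem~\ref{thm:mult}, the norm of $I_V-1$ on $L^2_t$, for
$t\in\{0,1,\frac32\}$, is at most $C\|V-V_1\|_{L^2_1}$, with $C$ independent of
$V_1$. Choose $V_1$ close to the given potential. Then one Neumann series inverts
$I_V$ on all three spaces. Apply it to the displayed identity.
\end{proof}

\subsection{Unique continuation from the boundary}

In \cite{Suw}, unique continuation is derived from Wolff's work \cite{Wol} on
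$L^4$ potentials. Our potentials come from solutions and obey a pointwise bound
(Lemma~\ref{lem:decay}). For these, a classical Carleman estimate and Hardy's
inequality suffice.

\begin{theorem}[boundary UCP]\label{thm:ucp}
Let $X$ be connected, let $Y_1$ be a component of $\partial X$, and let $t$ be the
distance to $Y_1$. Let $V$ be a potential which is smooth on $\mathring X$, with
$t|V|\to0$ uniformly as $t\to0$. Suppose that $v\in L^2(X)$ is orthogonal to
$(P+V)f$ for every smooth $f$ vanishing near $\partial X\setminus Y_1$. Then $v=0$.
\end{theorem}

\begin{proof}
Attach an outer collar along $Y_1$, extend $P$ and $V$ over it, and extend $v$ by
zero. Then $(P^*+V^*)v=0$ weakly in the interior of the enlarged manifold. By
Lemma~\ref{lem:formula}, $v$ is of class $L^2_1$ near $Y_1$. Its trace on $Y_1$ is
therefore zero.

On an inner collar $[0,t_0]\times Y_1$, trivialize the bundles isometrically along
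the normal geodesics and use the product measure. Up to a bounded bundle map,
$P^*=\sigma(\partial_t+L_t)$, where $\sigma$ is an isometry and $L_t$ is a smooth
family of symmetric elliptic first-order operators on $Y_1$. For small $t_0$ we
get
\begin{equation}\label{eq:ineq}
|(\partial_t+L_t)v|\le |v|/(4t).
\end{equation}
Let $\varphi=\tau e^{-\gamma t}$, and let $w\in L^2_1$ vanish at both ends of the
collar. Integration by parts gives
\[
\|(\partial_t+L_t-\varphi')w\|^2=\|\partial_tw\|^2+\|(L_t-\varphi')w\|^2
+\langle\varphi''w,w\rangle-\langle L_t'w,w\rangle .
\]
The elliptic estimate for $L_t$ on each slice yields
\[
|\langle L'_tw,w\rangle|\le\|(L_t-\varphi')w\|^2
+C_1\langle(1+|\varphi'|)w,w\rangle ,
\]
with $C_1$ independent of $\tau$ and $\gamma$. Set $\gamma=2C_1$, so that
$\varphi''=2C_1|\varphi'|$. Once $\tau$ is so large that $|\varphi'|\geq1$, Hardy's
inequality gives
\[
\|(\partial_t+L_t-\varphi')w\|\ge\|\partial_tw\|\ge\tfrac12\|w/t\| .
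\]
Take $w=e^\varphi\beta v$, where $\beta(t)$ equals $1$ for $t\le t_0/2$ and
vanishes near $t_0$. With \eqref{eq:ineq} we obtain
$\frac14\|e^\varphi\beta v/t\|\le\|e^\varphi\beta'v\|$. Since
$\varphi(t_0/4)-\varphi(t_0/2)\to\infty$ as $\tau\to\infty$, it follows that $v=0$
for $t<t_0/4$. Theorem~\ref{thm:aron} on $\mathring X$ finishes the proof.
\end{proof}

\section{Moduli spaces in relaxed Coulomb gauge}\label{sec:gauge}

We treat dimensions $n=3$ and $n=4$ together. Recall that $s=n/2-1$ and that $M$
is closed if $n=3$.

\subsection{The relaxed Coulomb condition}

Choose a faithful unitary representation of $G$ containing $\mathbb V$. The real
span of $G$ in its endomorphisms is a $*$-algebra containing $\fg$, on which
$G/\langle\epsilon\rangle$ acts by conjugation. All forms below take values in
the associated bundle of algebras. Gauge transformations are the sections which
lie in $G$ almost everywhere. We identify $(A_0+a,\Phi)$ with $(a,\Phi)$, and the
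action is $u(a,\Phi)=(u(a),u\Phi)$ with $u(a)=uau^*-(\nabla u)u^*$. Thus $b=u(a)$
means
\begin{equation}\label{eq:first}
\nabla u=ua-bu .
\end{equation}

\begin{definition}[relaxed Coulomb condition]
Let $U=L^2_{s+1}$ and $U^\sharp=L^2_{s+3/2}$ be spaces of $0$-forms, and let
$E=L^2_s$ be the space of $1$-forms. Define $\delta:E\to W$ and
$W^\sharp\subset W$ by
\[
\begin{array}{llll}
n=3:&\delta a=d^*a,&W=L^2_{-1/2}(M),&W^\sharp=L^2(M),\\[2pt]
n=4:&\delta a=(d^*a,d^*\iota^*a),&W=L^2(M)\oplus L^2_{-1/2}(\partial M),&
W^\sharp=L^2_{1/2}(M)\oplus L^2(\partial M).
\end{array}
\]
Let $E^\sharp=\delta^{-1}(W^\sharp)$, a Hilbert space in the graph norm. The space
$\cC^\sharp$ consists of the $(a,\Phi)\in\cC$ with $a\in E^\sharp$. We write
$\cT^\sharp\subset\cT$ for the tangent spaces of $\cC^\sharp\subset\cC$, and
$\cK=\{(a,\Phi)\in\cT:\delta a=0\}$ for the (double) \emph{Coulomb slice}.
\end{definition}

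Note that $L^2_{s+1/2}\subset E^\sharp$, and that the norms of $\cT$ and
$\cT^\sharp$ agree on $\cK$. Changing $A_0$ changes $\delta$ by a bounded map
$E\to W^\sharp$, so $\cC^\sharp$ does not depend on $A_0$.

For $1$-forms put $a\diamond b=\sum_ia_ib_i$ in an orthonormal frame. If $n=4$, we
use this symbol for the pair consisting of that contraction and the contraction of
$\iota^*a$ with $\iota^*b$. By Theorems~\ref{thm:mult} and~\ref{thm:trace},
$\diamond$ is bounded as a map
\begin{equation}\label{eq:diamond}
E\times E\to W,\qquad L^2_{s+1/2}\times E\to W^\sharp,\qquad
E\times L^2_{s+1/2}\to W^\sharp .
\end{equation}

\begin{lemma}[multipliers]\label{lem:mult}
Multiplication by $u$, on either side, is bounded on $L^2_s$ with norm at most
$C(\|u\|_{L^\infty}+\|\nabla u\|_{L^n})$. It is bounded on $W$ and $W^\sharp$ with
norm at most $C(\|u\|_{L^\infty}+\|u\|_U)$. Suppose that $u_k$ is bounded in
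$U\cap L^\infty$, that $u_k\to u$ in $L^2$, and that $f_k\to f$ in one of these
three spaces. Then $u_kf_k\to uf$ and $f_ku_k\to fu$ in that space.
\end{lemma}

\begin{proof}
The first bound holds on $L^2$, and on $L^2_1$ because
$L^2_1\subset L^{2n/(n-2)}$. By interpolation it holds on $L^2_{1/2}$, and by
duality on $L^2_{-1/2}$ of a closed manifold. Apply this on $M$ and on
$\partial M$, using $U\subset L^n_1$ and the trace theorem. By these uniform
bounds, it suffices to prove the last claim when $f_k=f$ is smooth. It then follows
from Rellich's theorem.
\end{proof}

It follows that $\cG$ is a group and that it acts continuously on $\cC$. For
$u\in U\cap L^\infty$ and $a\in E$, approximating $a$ by smooth forms gives
\begin{equation}\label{eq:leibniz}
\delta(ua)=u\,\delta a-\nabla u\diamond a,\qquad
\delta(au)=(\delta a)u-a\diamond\nabla u .
\end{equation}
By \eqref{eq:diamond} and \eqref{eq:leibniz}, $E^\sharp$ is a Banach bimodule over
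the Banach algebra $U^\sharp$. Also $\nabla:U^\sharp\to E^\sharp$ is bounded. Hence
\emph{$\cG^\sharp$ acts smoothly on $\cC^\sharp$}.

Applying $\delta$ to \eqref{eq:first} gives
\begin{equation}\label{eq:second}
T_{a,b}u=u\,\delta a-(\delta b)u,\qquad\text{where}\quad
T_{a,b}u=\delta\nabla u+\nabla u\diamond a-b\diamond\nabla u .
\end{equation}

\begin{lemma}[linear regularity]\label{lem:T}
For $a,b\in E$, the operator $T_{a,b}$ is Fredholm of index zero both as a map
$U\to W$ and as a map $U^\sharp\to W^\sharp$. In both cases its last two terms are
compact and depend norm-continuously on $a,b$. If $u\in U$ and
$T_{a,b}u\in W^\sharp$, then $u\in U^\sharp$.
\end{lemma}

\begin{proof}
On a closed component, $\delta\nabla=\Delta$. On a component with boundary,
$\delta\nabla$ is the Dirichlet isomorphism of Theorem~\ref{thm:trace} followed by
$1\oplus\Delta_{\partial M}$. So it has index zero at both levels. The other terms
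depend continuously on $a,b$ by \eqref{eq:diamond}. They are compact for smooth
$a,b$, hence for all $a,b$.

Call the two operators $T$ and $T^\sharp$. Since $W^\sharp$ is dense in $W$, the
map $\coker T^\sharp\to\coker T$ is onto. Therefore
\[
\dim\ker T^\sharp\le\dim\ker T=\dim\coker T\le\dim\coker T^\sharp
=\dim\ker T^\sharp .
\]
So the kernels agree and the map of cokernels is injective, which gives the last
claim.
\end{proof}

For $\fg$-valued $a\in E^\sharp$ we have
$\delta d_a\xi=T_{a,a}\xi+[\delta a,\xi]$. The last term is compact as a map
$U^\sharp\to W^\sharp$, as one sees by approximating $\delta a$ by smooth sections.
Hence
\begin{equation}\label{eq:FP}
\delta d_a:U^\sharp\to W^\sharp\quad
\text{is Fredholm of index zero on $\fg$-valued sections.}
\end{equation}

\begin{proposition}[regularity and properness]\label{prop:proper}\hfill
\begin{enumerate}
\item Let $a,b\in E$, and let $u$ be a $G$-valued $L^n_1$ solution of
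\eqref{eq:first}. Then $u\in\cG$, and $\|u\|_U$ is bounded in terms of $\|a\|_E$
and $\|b\|_E$.
\item If moreover $a,b\in E^\sharp$, then $u\in\cG^\sharp$.
\item If $a_k$ and $b_k=u_k(a_k)$ converge in $E^\sharp$, then a subsequence of
$u_k$ converges in $\cG^\sharp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $E\subset L^n$, equation \eqref{eq:first} bounds $\nabla u$ in $L^n$. By
Lemma~\ref{lem:mult} it then bounds $\nabla u$ in $E$. This proves (1). In (2), the
right side of \eqref{eq:second} is in $W^\sharp$ by Lemma~\ref{lem:mult}, so
Lemma~\ref{lem:T} applies.

In (3), let $a,b$ be the limits. By (1), a subsequence of $u_k$ converges to some
$u$ weakly in $U$ and almost everywhere. Then $u(a)=b$, so $u\in\cG^\sharp$. By
\eqref{eq:second} and Lemma~\ref{lem:mult}, $T_{a_k,b_k}(u_k-u)\to0$ in $W^\sharp$.
The Fredholm estimate
$\|v\|_{U^\sharp}\le C(\|T_{a,b}v\|_{W^\sharp}+\|v\|_{L^2})$ holds uniformly for the
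nearby operators $T_{a_k,b_k}$. So $u_k\to u$ in $U^\sharp$.
\end{proof}

\subsection{Gauge fixing}

In this subsection $1$-forms are $\fg$-valued.

\begin{proposition}[local gauge fixing]\label{prop:local}
Let $a_0\in E^\sharp$.
\begin{enumerate}
\item There is $u\in\cG^\sharp$ such that $\delta(u(a_0))$ is smooth.
\item If $a_k\to a_0$ in $E$, then for large $k$ there are $u_k\in\cG$ such that
$u_k\to1$ in $U$, $u_k(a_k)\in E^\sharp$, and $u_k(a_k)\to a_0$ in $E^\sharp$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:FP} there is a bounded finite-rank operator $\Lambda:L^2\to W^\sharp$,
with image consisting of smooth $\fg$-valued sections, such that
$\delta d_{a_0}+\Lambda$ is invertible on $\fg$-valued sections. Put
\[
\mathcal S(u,a)=\delta(u(a)-a_0)-\Lambda(u-1).
\]
This map is smooth from $\cG^\sharp\times E^\sharp$ to $W^\sharp$. Its derivative
along $e^{t\xi}u$ is
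\begin{equation}\label{eq:dS}
\xi\mapsto-\delta d_b\xi-\Lambda(\xi u),\qquad b=u(a).
\end{equation}
So $\mathcal S(\cdot,a_0)+\delta a_0$ is a local diffeomorphism at $1$. Its image
contains a smooth section, which proves (1).

Call $(u,a)\in\cG\times E$ \emph{$\rho$-good} if
\[
\mathcal S(u,a)=0,\qquad\|u(a)-a_0\|_E+\|u-1\|_{L^2}\le\rho .
\]
In that case $\|u(a)-a_0\|_{E^\sharp}\le C\rho$. For sufficiently small $\rho$ the
following four statements hold.

(a) \emph{If $(u_k,a_k)$ are $\rho$-good and $a_k\to a$ in $E$, then a subsequence
of $u_k$ converges weakly in $U$ to some $u$ with $(u,a)$ $\rho$-good.} Indeed,
$u_k$ is bounded in $U$ by Proposition~\ref{prop:proper}(1). Equation
\eqref{eq:first} and both defining conditions pass to weak limits.

(b) \emph{If $(u,a)$ is $\rho$-good and $a\in E^\sharp$, then $u\in\cG^\sharp$ and
\eqref{eq:dS} is invertible.} The first claim is
Proposition~\ref{prop:proper}(2). The operator \eqref{eq:dS} is within $C\rho$ of
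$-(\delta d_{a_0}+\Lambda)$.

(c) \emph{If $(u,a_0)$ is $\rho$-good, then $u=1$.} Otherwise there are
$\rho_k\to0$ and $\rho_k$-good pairs $(u_k,a_0)$ with $u_k\ne1$. By
Proposition~\ref{prop:proper}(3), $u_k\to1$ in $\cG^\sharp$. This contradicts the
local injectivity of $\mathcal S(\cdot,a_0)$.

(d) \emph{If $(u_k,a_k)$ are $\rho$-good and $a_k\to a_0$ in $E$, then $u_k\to1$ in
$U$ and $b_k=u_k(a_k)\to a_0$ in $E^\sharp$.} By (a) and (c), $u_k\to1$ weakly in
$U$. Hence $\delta b_k=\delta a_0+\Lambda(u_k-1)\to\delta a_0$ in $W^\sharp$. Write
\eqref{eq:second} as
\[
\delta\nabla(u_k-1)=\bigl[u_k\delta a_k-(\delta b_k)u_k\bigr]
+\bigl[a_0\diamond\nabla u_k-\nabla u_k\diamond a_k\bigr]
+(b_k-a_0)\diamond\nabla u_k .
\]
The first bracket tends to zero in $W$ by Lemma~\ref{lem:mult}. So does the second,
by the compactness and continuity in Lemma~\ref{lem:T}. The Fredholm estimate for
$\delta\nabla$ now gives $\|u_k-1\|_U\le C\rho\|u_k-1\|_U+o(1)$. If $C\rho<1$, then
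$u_k\to1$ in $U$. So $b_k\to a_0$ in $E$, and therefore in $E^\sharp$.

Fix such a $\rho$. By (d) there is $\eta>0$ such that each $\rho$-good pair with
$\|a-a_0\|_E<\eta$ is $\rho/2$-good. Let $a\in E^\sharp$ lie in this $\eta$-ball.
Consider the set of $t\in[0,1]$ for which $a_0+t(a-a_0)$ belongs to a $\rho$-good
pair. It contains $0$ and is closed by (a). It is open by (b), the implicit
function theorem and the choice of $\eta$. So it contains $1$. Since $E^\sharp$ is
dense in $E$, (a) shows that every $a\in E$ in the $\eta$-ball belongs to a
$\rho$-good pair. Now (2) follows from (d).
\end{proof}

The radius $\eta$ depends on $a_0$, so the density of $E^\sharp$ does not yet show
that every orbit meets it. For this we use that the relaxed condition is local. The
smoothing in the next proof is the device of Schoen and Uhlenbeck \cite{SU}.

\begin{proposition}[global gauge fixing]\label{prop:global}
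For every $a\in E$ there is $u\in\cG$ with $u(a)\in E^\sharp$.
\end{proposition}

\begin{proof}
Let $\chi_\lambda$ be a standard cutoff at scale $\lambda$ around a point of $M$,
possibly on the boundary. These functions are bounded in $L^\infty\cap L^n_1$, so
they are uniformly bounded multipliers of $E$. For smooth $a$ we have
$\|\chi_\lambda a\|_{L^2_1}=O(\lambda^{n/2-1})$. Hence $\chi_\lambda a\to0$ in $E$
as $\lambda\to0$, for every $a\in E$. Apply Proposition~\ref{prop:local}(2) with
$a_0=0$. By compactness of $M$ we get a finite open cover $\{O_i\}$ and elements
$u_i\in\cG$, $b_i\in E^\sharp$ with $u_i(a)=b_i$ on $O_i$.

Put $g_{ij}=u_iu_j^*$. On $O_i\cap O_j$ it satisfies \eqref{eq:second} with
$(b_j,b_i)$ in place of $(a,b)$. For a smooth function $\beta$ supported there, the
commutator $[T_{b_j,b_i},\beta]$ maps $U$ to $W^\sharp$. So
$\beta g_{ij}\in U^\sharp$ by Lemma~\ref{lem:T}. In particular, $g_{ij}$ is
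continuous on $O_i\cap O_j$.

Let $m_i$ be the smooth section obtained by averaging $u_i$ with a smooth weight
over balls of radius $\lambda$ in $M$, using parallel transport. By the Poincar\'e
inequality, the mean oscillation of the $L^n_1$ section $u_i$ on these balls tends
to zero uniformly as $\lambda\to0$. So the distance from $m_i$ to $G$ tends to zero
uniformly. By continuity of $g_{ij}$, also $m_i-g_{ij}m_j\to0$ uniformly on compact
subsets of $O_i\cap O_j$.

Take a partition of unity $\{\beta_i\}$ subordinate to $\{O_i\}$ and set
$w=\sum_i\beta_im_i^*u_i$. Then
\[
w=w_ju_j,\qquad w_j=\sum_i\beta_im_i^*g_{ij}.
\]
The section $w_j$ is locally of class $U^\sharp$ on $O_j$, and $w_j-m_j^*\to0$
uniformly on $\supp\beta_j$. The nearest-point projection $\pi$ onto $G$, for the
Hilbert-Schmidt norm, is smooth near $G$ and commutes with left and right
multiplication by $G$. So for small $\lambda$ we may define $u=\pi(w)$, and
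$u=\pi(w_j)u_j$ on $\{\beta_j>0\}$. Thus $u\in\cG$. On that set $u(a)$ is the
transform of $b_j$ by $\pi(w_j)$, which is locally of class $E^\sharp$. Since
$E^\sharp$ is a module over $C^\infty(M)$, we conclude that $u(a)\in E^\sharp$.
\end{proof}

\begin{proof}[Proof of the Gauge Fixing Theorem]
Smoothness was shown after \eqref{eq:leibniz}. Properness and the second assertion
are Proposition~\ref{prop:proper}. Together with Proposition~\ref{prop:global},
they show that the map of quotients is a continuous bijection. Let
$O\subset\cC^\sharp$ be open. By Proposition~\ref{prop:local}(2), and by
Lemma~\ref{lem:mult} for the spinors, a sequence converging in $\cC$ to a point of
$O$ eventually lies in $\cG\cdot O$. As $\cG$ acts by homeomorphisms, $\cG\cdot O$
is open in $\cC$. So the bijection is open.
\end{proof}

\subsection{Framings, restriction and polarization}

Fix an oriented orthonormal frame at each base point. A \emph{framing} of $\fs$ is
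a lift of these frames to $\fs$. Framings form a $G^{\bx}$-torsor
$\operatorname{Fr}(\fs)$.

\begin{definition}[framed configuration space]
Choosing one structure in each isomorphism class, we set
\[
\tB(M)=\bigsqcup_{[\fs]}\tB(M,\fs),\qquad
\tB(M,\fs)=\bigl(\cC^\sharp(M,\fs)\times\operatorname{Fr}(\fs)\bigr)/\cG^\sharp .
\]
\end{definition}

The action is free. Indeed, if $u(a)=a$, then $|u-1|$ is locally constant, so it
vanishes if $u$ fixes a framing. The infinitesimal action is injective for the same
reason, and it has closed image by \eqref{eq:FP}. By Theorem~\ref{thm:quot},
$\tB(M)$ is a Hilbert manifold. Its tangent space at the class of $c=(a,\Phi)$ is
\[
T_{[c]}\tB(M)=\cT^\sharp(M)/\bd_c\fu(M),\qquad\bd_c\xi=(-d_a\xi,\xi\Phi),
\]
where $\fu(M)$ consists of the $\fg$-valued $\xi\in U^\sharp$ vanishing at the base
points. We usually omit the framing from the notation. The natural map
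\[
j_c:\cK(M)\to T_{[c]}\tB(M)
\]
is Fredholm by \eqref{eq:FP}: its kernel is isomorphic to that of
$\delta d_a|_{\fu}$, and its cokernel embeds in that of $\delta d_a|_{\fu}$. So, up
to finite dimensions, $\tB(M)$ is modeled on the $L^2_s$ Coulomb slice.

Let $Y$ be a hypersurface in $X$ with a chosen unit normal, and let the frames at
base points on $Y$ begin with this normal. A framed structure on $X$ then restricts
to one on $Y$, and positive spinors restrict to spinors on $Y$. We use the outward
normal on $\partial X$. In the Gluing Theorem we use the positive normal of $Z$ on
both $Z_+$ and $Z_-$.

\begin{lemma}[restriction]\label{lem:onto}
The map $r(a,\Phi)=(\iota^*a,\Phi|_{\partial X})$ is a bounded surjection
$\cT^\sharp(X)\to\cT^\sharp(\partial X)$. It induces a smooth $G^{\bx}$-equivariant
map $R:\tB(X)\to\tB(\partial X)$.
\end{lemma}

\begin{proof}
Boundedness holds by definition, and $\cG^\sharp(X)$ restricts to
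$\cG^\sharp(\partial X)$ by the trace theorem. Given boundary data, choose any
$L^2_1$ extension $(a,\Phi)$. Solve $\Delta\xi=d^*a$ with $\xi\in L^2_2$ and
$\xi|_{\partial X}=0$. Then $(a-\nabla\xi,\Phi)$ is an extension in
$\cT^\sharp(X)$.
\end{proof}

On a $3$-manifold $Y$, let $p:\cT\to\cK$ be the $L^2$-orthogonal projection. Let
$D_Y$ be the Dirac operator of the reference connection. Our sign convention is
that $D^+$ has the principal part of $\partial_t+D_Y$ along $\partial X$, where
$\partial_t$ is the outward normal.

\begin{definition}[polarization]\label{def:pol}
Let $H^+,H^-\subset\cK(Y)$ be the positive and nonpositive spectral subspaces of
$p(\star d\oplus D_Y)p$. Let $\pi^\pm:\cT(Y)\to H^\pm$ be the $L^2$-orthogonal
projections. With $j_c^{-1}$ an inverse of $j_c$ modulo compact operators, put
\[
\Pi^\pm=\pi^\pm j_c^{-1}:T_{[c]}\tB(Y)\to H^\pm .
\]
\end{definition}

The operators $p$ and $\pi^\pm$ are pseudodifferential of order zero. Indeed,
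$\pi^-$ is the nonpositive spectral projection of the self-adjoint elliptic operator
$p(\star d\oplus D_Y)p+(1-p)(1+\nabla^*\nabla)^{1/2}(1-p)$, and $\pi^+=p-\pi^-$. The
principal symbols of $\pi^\pm$ are the projections onto the positive and negative
eigenspaces of the symbol of $\star d\oplus D_Y$.

\begin{lemma}[the polarization is intrinsic]
Modulo compact operators, the endomorphisms $j_c\Pi^\pm$ of $T_{[c]}\tB(Y)$ depend
neither on the representative $c$ nor on the reference connection.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo compact operators, and let
$\varpi:\cT^\sharp\to T_{[c]}\tB(Y)$ be the quotient map. The Hodge decomposition
gives $\cT^\sharp=\cK\oplus\nabla U^\sharp$, so smooth configurations are dense in
$\cC^\sharp$. The map $\xi\mapsto\bd_c\xi+(\nabla\xi,0)$ from $U^\sharp$ to
$\cT^\sharp$ is compact for smooth $c$, hence for all $c$. Since $\varpi\bd_c$ has
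finite rank, $\varpi\equiv j_cp$.

Let $c=uc'$, and define $j'$, $\pi'^\pm$ from $c'$ and a second reference
connection. Then $j'=\varpi u\equiv j_cpu$, with $u$ acting linearly. So it suffices
to show that $u\pi'^\pm-\pi^\pm u$ is compact on $L^2_{1/2}$. For smooth $u$ this
operator has order $-1$. The general case follows by approximating $u$ in
$\cG^\sharp$.
\end{proof}

\subsection{The moduli spaces}

The map $\cF:\cC(X)\to L^2$ is smooth because $L^2_1\subset L^4$, and it is
$\cG$-equivariant.

\begin{definition}[moduli spaces]
We set $\tM(X)=\{[c]\in\tB(X):\cF(c)=0\}$. For a solution $c$, the spaces $\cH^1_c$
and $\cH^2_c$ are the cohomology in degrees $1$ and $2$ of the complex
\begin{equation}\label{eq:complex}
C(X):\qquad\fu(X)\xrightarrow{\ \bd_c\ }\cT^\sharp(X)
\xrightarrow{\ D_c\cF\ }L^2(X).
\end{equation}
\end{definition}

By the Gauge Fixing Theorem, $\tM(X)/G^{\bx}$ is the space of all $L^2_1$ solutions
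modulo all $L^2_2$ gauge transformations, with its quotient topology.

\begin{example}[Seiberg-Witten equations]\label{ex:SW}
Let $G=U(1)$, $\epsilon=-1$, $\mathbb V=\mathbb C$. Let $M$ be a $3$-manifold with
one base point on each component, or a connected $4$-manifold with nonempty boundary
and one base point on each boundary component. Then $\delta\nabla$ maps $\fu(M)$
isomorphically onto the image of $\delta$ on $\cT^\sharp$. So each $j_c$ is an
isomorphism, and each component of the based gauge group contains exactly one $u$
with $\delta(u^{-1}du)=0$. Therefore
\[
\tB(M,\fs)=\cK(M)/H^1(M,\bx;\mathbb Z)
\]
as smooth manifolds, for all Betti numbers. The map $R$ is induced by the linear
restriction of Coulomb slices.

If $b_1(\partial X)=0$, then $\tB(\partial X,\fs)=\cK(\partial X)$ is the polarized
space used in \cite{Suw}. The split Coulomb slice of \cite{Suw} is a complement to
the exact forms in $\cK(X)$. Consequently, if $\mathcal M$ is the moduli space
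defined there by an integral splitting, then
$\tM(X,\fs)\cong\mathcal M\times_{S^1}(S^1)^{\bx}$, compatibly with restriction. The
splitting thus selects a cross-section for a free action of a torus of dimension
$b_0(\partial X)-1$. Our Gluing Theorem involves no such choice, and so needs no
homotopy.
\end{example}

\section{Properties of moduli spaces}\label{sec:properties}

\subsection{The extended linearized operator}

Put $P(\alpha,\phi)=(d^+\alpha,D^+_{A_0}\phi,d^*\alpha)$. After rescaling the metric
on $\Lambda^+$, this operator is of Dirac type. For $c=(a,\Phi)$ we have
\begin{equation}\label{eq:quadratic}
(\cF(c),d^*a)=f_0+Pc+q(c,c),
\end{equation}
where $f_0$ is smooth and $q$ is a smooth symmetric bilinear bundle map. The
\emph{extended linearized operator} is $P_c=(D_c\cF,d^*)=P+2q(c,\cdot)$. The
difference $P_c-P:L^2_1\to L^2$ is compact, by approximation of $c$ by smooth
configurations.

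\begin{lemma}[growth at the boundary]\label{lem:decay}
Let $c=(a,\Phi)\in\cC^\sharp(X)$ be a solution with $d^*a$ smooth on $X$. Then $c$
is smooth on $\mathring X$. If $t$ is the distance to $\partial X$, then $t|c|\to0$
uniformly as $t\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:quadratic}, $Pc+q(c,c)$ is smooth on $X$. Lemma~\ref{lem:formula} with
$V=q(c,\cdot)$ shows that $c$ is locally in $L^2_{3/2}\subset L^8$. Then $c$ is
locally in $L^4_1$, then in $L^p_1$ for all finite $p$, and so it is smooth by
bootstrapping.

Let $x$ be at a small distance $t$ from $\partial X$. In normal coordinates at $x$
put $\hat c(y)=t\,c(ty)$ for $|y|<\frac12$. Then
$\hat P\hat c+q(\hat c,\hat c)=O(t^2)$, where the rescaled operators $\hat P$
satisfy uniform interior elliptic estimates. The norm $\|\hat c\|_{L^4}$ is
comparable to the $L^4$ norm of $c$ on $B(x,t/2)$, so it tends to zero uniformly
with $t$. For a fixed cutoff $\beta$ equal to $1$ near the origin,
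\[
\|\beta\hat c\|_{L^{12}}\le C\|\beta\hat c\|_{L^3_1}
\le C'\bigl(\|\hat c\|_{L^4}\|\beta\hat c\|_{L^{12}}+\|\hat c\|_{L^4}+t^2\bigr).
\]
Hence $\beta\hat c\to0$ in $L^{12}$, and $\hat P\hat c\to0$ in $L^6$ near the
origin. Since $L^6_1\subset C^0$, we get $t|c(x)|=|\hat c(0)|\to0$.
\end{proof}

By Proposition~\ref{prop:local}(1), every point of $\tM(X)$ has a representative as
in this lemma. For such a representative, Theorem~\ref{thm:ucp} applies to $P_c$.

The boundary condition in the next proposition is the one used by Khandhawit
\cite{Kha} in the abelian case.

\begin{proposition}[Fredholm property on the slice]\label{prop:fred}
For $c\in\cC(X)$, the operator $(D_c\cF,\pi^-r):\cK(X)\to L^2\oplus H^-$ is
Fredholm, and $\pi^+r$ is compact on $\cK(X)\cap\ker D_c\cF$.
\end{proposition}

\begin{proof}
Write the full boundary value of $(\alpha,\phi)$ as
$\tilde r(\alpha,\phi)=(b,\psi,h)$, where $h$ is the normal component of $\alpha$.
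The tangential part of $P$ has the principal symbol of
\[
\tilde L(b,\psi,h)=(\star db-dh,\ D_Y\psi,\ -d^*b).
\]
At a unit covector $\eta$ this symbol has two blocks. The first acts on
$b\perp\eta$ and $\psi$, and is the symbol of $\star d\oplus D_Y$. The second acts on
$(\langle b,\eta\rangle,h)$ by
$\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. The negative
eigenspace of the second block projects isomorphically onto the first coordinate.

Let $\mathsf C$ be the Calder\'on projector of $P$ (Theorem~\ref{thm:cald}). Let
$\mathsf B=\pi^-+(1-p)$, extended by zero on $h$; this is also a pseudodifferential
projection. We have just seen that the symbol of $\mathsf B$ maps the image of the
symbol of $\mathsf C$ isomorphically onto its own image. Quantizing the inverse
gives a parametrix, so $\mathsf B:\im\mathsf C\to\im\mathsf B$ is Fredholm. Also
$\pi^+\mathsf C$ has order $-1$. Hence
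$(P,\mathsf B\tilde r):L^2_1\to L^2\oplus\im\mathsf B$ is Fredholm, and $\pi^+r$ is
compact on $\ker P$.

The compact perturbation $(P_c,\mathsf B\tilde r)$ is Fredholm too. The common
kernel of its components $d^*$ and $(1-p)r$ is $\cK(X)$, and restricting to it
proves the first claim. Let $Q$ be a bounded right inverse of $P$ on $\im P$. On
$\ker P_c$, the operator $1-QP$ takes values in $\ker P$, while $QP=Q(P-P_c)$ is
compact. This proves the second claim.
\end{proof}

It follows that $D_c\cF(\cT^\sharp)$ contains a closed subspace of finite
codimension, and so it is closed. For closed $X$ the same is true because $P_c$ is
Fredholm.

\subsection{Regularity, semi-infinite-dimensionality and denseness}

\begin{proof}[Proof of the Semi-infinite-dimensionality Theorem]
Represent a point of $\tM(X)$ by $c$ as in Lemma~\ref{lem:decay}.

(1) Suppose $v\in L^2$ is orthogonal to $D_c\cF(\cT^\sharp)$. All smooth sections
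lie in $\cT^\sharp$, so $(v,0)$ is orthogonal to $P_cf$ for every smooth $f$. By
Theorem~\ref{thm:ucp}, $v=0$. The image is closed, so $c$ is regular. Thus
$\cF^{-1}(0)$ is an invariant submanifold of $\cC^\sharp$, and $\tM(X)$ is a
submanifold of $\tB(X)$ with tangent space $\cH^1_c$. The map $R$ is smooth and
equivariant by Lemma~\ref{lem:onto}.

(2) The natural map $j:\cK(X)\cap\ker D_c\cF\to\cH^1_c$ is Fredholm by
\eqref{eq:FP}, for the same reason as $j_c$. We have
$r(\cK(X))\subset\cK(\partial X)$ and $DR\circ j=j_{r(c)}\circ r$. So
$\Pi^\pm DR\circ j$ differs from $\pi^\pm r$ by a compact operator, and
Proposition~\ref{prop:fred} applies.

(3) Let $\ell$ be a bounded functional on $T\tB(Y_0)$ which annihilates the image of
$DR_{Y_0}$. Regard it as a functional on $\cT^\sharp(Y_0)$. Then
$\ell\circ r_{Y_0}$ vanishes on the kernel of the surjection
$D_c\cF:\cT^\sharp(X)\to L^2$. So there is $v\in L^2$ with
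\[
\ell(r_{Y_0}f)=\langle v,D_c\cF(f)\rangle\qquad\text{for all }f\in\cT^\sharp(X).
\]
Theorem~\ref{thm:ucp}, applied to $(v,0)$ and a boundary component outside $Y_0$,
gives $v=0$. By Lemma~\ref{lem:onto}, $\ell=0$.
\end{proof}

\section{Gluing along a hypersurface}\label{sec:gluing}

Each component of $X'$ has nonempty boundary. So all solutions on $X'$ are regular
and $\tM(X')$ is a Hilbert manifold. We identify objects on $X$ with their pullbacks
to $X'$, and write $r_\pm$ for restriction to $Z_\pm$.

\subsection{Smoothness of restrictions}

Pullback does not map $\cC^\sharp(X)$ into $\cC^\sharp(X')$, since the latter space
imposes a condition along $Z_\pm$. It does so on solutions. The next proposition
plays the role of the theorem on smoothness of restrictions in \cite{Suw}, and needs
no regularity assumption.

\begin{proposition}[smooth extension of the pullback]\label{prop:ext}
Let $c\in\cC^\sharp(X)$ be a solution. There is a smooth map $\hat\kappa$ from a
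neighborhood of $c$ in $\cC^\sharp(X)$ to $\cC^\sharp(X')$ which agrees with
pullback on solutions. Its differential at $c$ agrees with pullback on
$\ker D_c\cF$.
\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty(\mathring X)$ equal to $1$ near $Z$. For $c'=(a',\Phi')$
near $c$, apply Lemma~\ref{lem:formula} with $V=q(c',\cdot)$. By
\eqref{eq:quadratic},
\[
\chi c'=\Theta(c')+Q_V(\cF(c'),0),\qquad
\Theta(c')=Q_V\bigl((0,d^*a')-f_0\bigr)+N_Vc' .
\]
The map $\Theta$ is smooth from $\cC^\sharp(X)$ to $L^2_{3/2}$. So
$\hat\kappa(c')=(1-\chi)c'+\Theta(c')$ is smooth into $\cC^\sharp(X')$. As a map
into $L^2_1$ it equals $c'-Q_V(\cF(c'),0)$, which gives both remaining claims.
\end{proof}

In the other direction, equality of the restrictions to $Z_\pm$ leaves a jump in the
normal component of the connection.

\begin{lemma}[removing the jump]\label{lem:jump}
Fix a structure on $X$, and let $c'\in\cC(X')$ satisfy $r_+c'=r_-c'$. There is
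$u\in\cG(X')$, with trace $1$ on $Z_\pm$, such that $uc'\in\cC(X)$. It can be chosen
so that $u\to1$ in $L^2_2$ when $c'$ tends in $\cC(X')$ to an element of $\cC(X)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the normal of $Z$, and let
$h=a'(\nu)|_{Z_+}-a'(\nu)|_{Z_-}\in L^2_{1/2}(Z)$. Theorem~\ref{thm:trace} gives a
$\fg$-valued $\xi\in L^2_2(X')$, supported near $Z_+$ and bounded linearly in $h$,
with $\xi=0$ and $\nabla_\nu\xi=h$ on $Z_+$. Put $u=e^\xi$. The derivatives of
$\exp$ are bounded on skew-Hermitian matrices, so
\[
\|u-1\|_{L^2_2}\le C\bigl(\|\xi\|_{L^2_2}+\|\xi\|_{L^2_2}^2\bigr).
\]
On $Z_+$ we have $u=1$ and $\nabla_\nu u=h$. This is clear for smooth $h$, and it
passes to weak limits. So all components of $uc'$ have equal traces on $Z_+$ and
$Z_-$, which means that $uc'\in L^2_1(X)$.
\end{proof}

\subsection{Proof of the gluing theorem}

\begin{proof}[\unskip\nopunct]
By Proposition~\ref{prop:ext}, $\kappa$ is well defined and locally extends to a
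smooth map $\tB(X)\to\tB(X')$. It is equivariant, commutes with restriction to
$\partial X$, and takes values in $\mathcal E=\{R_+=R_-\}$.

\textbf{Step 1: $\kappa$ is injective.}
Let $c_1,c_2$ be framed solutions on $X$ whose pullbacks are related by an
isomorphism $u$ of class $U^\sharp(X')$. The traces of $u$ on $Z_\pm$ are two framed
isomorphisms carrying $c_1|_Z$ to $c_2|_Z$. By freeness they coincide. So $u$
descends to a continuous $L^4_1$ isomorphism over $X$. The two structures are then
smoothly isomorphic, and we may take them to be equal. Equation \eqref{eq:first}
holds on $X$, so $u\in\cG^\sharp(X)$ by Proposition~\ref{prop:proper}.

\textbf{Step 2: $\kappa$ maps onto $\mathcal E$.}
Let $c'$, with structure $\fs'$ and framing $\theta$, represent a point of
$\mathcal E$. There is a framed isomorphism $g:\fs'|_{Z_+}\to\fs'|_{Z_-}$ of class
$L^2_2$ which carries $r_+c'$ to $r_-c'$. Approximating $g$ uniformly, write
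$g=g_0e^\zeta$, with $g_0$ a smooth framed isomorphism and $\zeta\in\fu(Z_+)$.
Extend $\zeta$ to an element of $\fu(X')$ supported near $Z_+$, and replace $c'$ by
$e^\zeta c'$. Using collars, glue $\fs'$ by $g_0$ to a smooth structure on $X$. Now
$\theta$ descends to $X$, and $r_+c'=r_-c'$.

Take $u$ from Lemma~\ref{lem:jump}. By Proposition~\ref{prop:global} there is
$v\in\cG(X)$ such that $c=vuc'$ lies in $\cC^\sharp(X)$. This is a solution, so it
also lies in $\cC^\sharp(X')$. By Proposition~\ref{prop:proper}(2), $w=vu$ belongs
to $\cG^\sharp(X')$. Its traces on $Z_\pm$ both equal $v|_Z$. So $w\theta$ is a
framing on $X$, and $\kappa[c,w\theta]=[c',\theta]$.

\textbf{Step 3: $\kappa^{-1}$ is continuous.}
Represent a sequence in $\mathcal E$ converging to $\kappa[c,\theta]$ by
$(c_k',\theta)$, with $c_k'\to c$ in $\cC^\sharp(X')$. We follow Step 2. By
properness and freeness on $Z$, the isomorphisms $g_k$ tend to $1$ in
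$\cG^\sharp(Z)$. So we may take $g_0=1$ and $\zeta_k\to0$, and assume that
$r_+c_k'=r_-c_k'$. Lemma~\ref{lem:jump} gives $u_k\to1$ with $u_kc'_k\to c$ in
$\cC(X)$. Proposition~\ref{prop:local}(2) gives $v_k\to1$ with
$c_k=v_ku_kc_k'\to c$ in $\cC^\sharp(X)$. By Proposition~\ref{prop:ext}, $c_k\to c$
in $\cC^\sharp(X')$ as well. Since $w_k=v_ku_k\to1$ in $L^2$, properness on $X'$
shows that $w_k\to1$ in $\cG^\sharp(X')$. Hence $[c_k,w_k\theta]\to[c,\theta]$.

\textbf{Step 4: the exact sequence.}
Choose the representative $c=(a,\Phi)$ to be smooth on $\mathring X$
(Lemma~\ref{lem:decay}). Let $C(Z)$ be the complex $\fu(Z)\to\cT^\sharp(Z)\to0$. The
chain map $r_+-r_-:C(X')\to C(Z)$ is onto, by the trace theorem and
Lemma~\ref{lem:onto}. Write its kernel as $C_0:\fu_0\to\cT_0\to L^2$. Since
$H^0(C(Z))=0$ and $H^2(C(X'))=0$, we obtain an exact sequence
\[
0\to H^1(C_0)\to T\tM(X')\xrightarrow{\ DR_+-DR_-\ }T\tB(Z)\to H^2(C_0)\to0 .
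\]
It remains to compare $C_0$ with $C(X)$.

Let $\mathfrak v$ be the space of $\fg$-valued $\xi\in L^2_2(X')$ which have equal
traces on $Z_\pm$ and vanish near $\partial X$. As $c$ is smooth on the support of
such $\xi$, we have $[a,\xi]\in L^2_2(X')$, $\bd_c\xi\in\cT(X')$ and
$D_c\cF(\bd_c\xi)=0$. We claim that
\begin{equation}\label{eq:same}
\cT_0+\bd_c\mathfrak v=\cT^\sharp(X)+\bd_c\mathfrak v .
\end{equation}

Let $f\in\cT_0$. Choose $\xi_1\in\mathfrak v$ with zero traces whose normal
derivative cancels the jump of $f$. Then $f+\bd_c\xi_1$ lies in $L^2_1(X)$. The
divergence $g$ of its $1$-form part is in $L^2(X)$, and is of class $L^2_{1/2}$ away
from $Z\cup\supp\xi_1$. Take $\chi\in C_c^\infty(\mathring X)$ equal to $1$ near that
set. A properly supported parametrix gives $\xi_2\in L^2_2(X)$, compactly supported
in $\mathring X$, with $\Delta\xi_2-\chi g$ smooth. Then
$f+\bd_c(\xi_1+\xi_2)\in\cT^\sharp(X)$.

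Conversely, let $f=(\alpha,\phi)\in\cT^\sharp(X)$. Choose $\zeta\in L^2_{3/2}(Z)$
with $\Delta_Z\zeta=d^*\iota_Z^*\alpha$. Solve the Dirichlet problem for a harmonic
section on $X'$ with values $\zeta$ on $Z_\pm$ and $0$ on $\partial X$. Multiply it
by a cutoff in $C_c^\infty(\mathring X)$ equal to $1$ near $Z$. This gives
$\xi\in\mathfrak v$ with $\Delta\xi\in L^2_1(X')$, and so $f+\bd_c\xi\in\cT_0$. This
proves \eqref{eq:same}.

By \eqref{eq:same}, $D_c\cF$ has the same image on $\cT_0$ and on $\cT^\sharp(X)$.
So $H^2(C_0)=\cH^2_c$.

Let $\mathcal N$ be the kernel of $D_c\cF$ on $\cT^\sharp(X)$. By
Proposition~\ref{prop:ext}, $\mathcal N\subset\cT_0$. So pullback defines a map
$\cH^1_c\to H^1(C_0)$. Suppose that $\bd_c\xi\in\mathcal N$ for some $\xi\in\fu_0$.
Then $\xi\in L^2_1(X)$, and $d^*d_a\xi$ is of class $L^2_{1/2}$ across $Z$. By
interior regularity $\xi\in\fu(X)$. So the map is injective.

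For surjectivity, let $f\in\cT_0$ with $D_c\cF(f)=0$. By \eqref{eq:same} there is
$\xi\in\mathfrak v$ with $f+\bd_c\xi\in\mathcal N\subset\cT_0$. Then
$\delta\nabla\xi\in W^\sharp(X')$, so $\xi\in U^\sharp(X')$ by Lemma~\ref{lem:T}.
Choose a smooth section $\xi_0$ over $X$ with the same values as $\xi$ on $\bx$. Then
$\xi-\xi_0\in\fu_0$ and $f+\bd_c(\xi-\xi_0)\in\mathcal N$. This proves part (2) of
the theorem.

\textbf{Step 5: $\kappa^{-1}$ is smooth.}
Identify a neighborhood of $[c]$ in $\tB(X)$ with a local transversal
$\Sigma\subset\cC^\sharp(X)$ to the orbit of the based gauge group. Let $\pi_c$ be
the orthogonal projection of $L^2$ onto the closed subspace $D_c\cF(\cT^\sharp)$.
Near $c$, the set $\Sigma_0=\Sigma\cap(\pi_c\cF)^{-1}(0)$ is a submanifold. It
contains all solutions in $\Sigma$, and its tangent space at $c$ is $\cH^1_c$.

By Proposition~\ref{prop:ext} and Step 4, the map $\Sigma_0\to\tB(X')$ induced by
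$\hat\kappa$ has injective differential at $c$, with closed image
$\ker(DR_+-DR_-)$. It therefore has a smooth local left inverse, defined on a
neighborhood of $\kappa[c]$ in $\tB(X')$. By Step 3, this left inverse agrees with
$\kappa^{-1}$ on a neighborhood of $\kappa[c]$ in $\mathcal E$. This proves
part (1).
\end{proof}

\appendix
\section{Appendix}

We state the standard results used above, apart from interior elliptic theory, the
pseudodifferential calculus and the implicit function theorem.

\begin{theorem}[Sobolev multiplication \cite{RS}]\label{thm:mult}
On a compact $n$-manifold, multiplication
$L^2_{t_1}\times L^2_{t_2}\to L^2_{t_1+t_2-n/2}$ is bounded if $t_1,t_2<n/2$ and
$t_1+t_2>0$. For $t>n/2$, the space $L^2_t$ is a Banach algebra of continuous
functions, preserved by composition with smooth maps.
\end{theorem}

We use negative exponents only on closed manifolds or in the interior.

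\begin{theorem}[traces and the Dirichlet problem \cite{LM}]\label{thm:trace}
Let $X$ be compact. The trace maps $L^2_t(X)\to L^2_{t-1/2}(\partial X)$, for
$t>\frac12$, and
\[
\xi\mapsto(\xi,\nabla_\nu\xi)|_{\partial X}:\ L^2_2(X)\to
L^2_{3/2}(\partial X)\oplus L^2_{1/2}(\partial X)
\]
are bounded and have bounded right inverses preserving smoothness. If $X$ has no
closed component and $t\ge2$, then $\xi\mapsto(\Delta\xi,\xi|_{\partial X})$ is an
isomorphism $L^2_t(X)\to L^2_{t-2}(X)\oplus L^2_{t-1/2}(\partial X)$.
\end{theorem}

\begin{theorem}[Calder\'on projector \cite{See,BW}]\label{thm:cald}
Let $P$ be of Dirac type on a compact manifold $X$, with principal part
$\sigma(\partial_t+\tilde L)$ along $\partial X$, where $\partial_t$ is the outward
normal. Then $P:L^2_1\to L^2$ has closed image of finite codimension. The trace map
on $\ker P$ has finite-dimensional kernel. Its image is the image in
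$L^2_{1/2}(\partial X)$ of a pseudodifferential projection $\mathsf C$ of order zero,
whose principal symbol is the orthogonal projection onto the negative eigenspaces of
the symbol of $\tilde L$.
\end{theorem}

\begin{theorem}[interior unique continuation \cite{Aro,BW}]\label{thm:aron}
On a connected manifold, a solution of $Pv=0$, with $P$ of Dirac type, vanishes
identically if it vanishes on a nonempty open set.
\end{theorem}

\begin{theorem}[{quotients \cite[Ch.~III, \S1.5]{Bou}}]\label{thm:quot}
Let a Hilbert Lie group act smoothly, freely and properly on a Hilbert manifold.
Suppose the infinitesimal action at each point is injective with closed image. Then
the quotient is a Hilbert manifold, and the projection is a smooth principal bundle.
\end{theorem}

\end{document}
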